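\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cE}{\mathcal E}
\newcommand{\tg}{\tilde g}
\newcommand{\td}{\tilde d}
\newcommand{\ep}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Area bounds and rigidity for the zero set\\ of a static potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

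\begin{abstract}
We study static potentials obeying the null energy condition on complete manifolds of any dimension $n\ge3$. With no hypothesis at infinity, we prove that a compact domain in a component $\Sigma$ of the zero set is area minimizing whenever it has at most half the area of $\Sigma$. The fraction one half is sharp. In particular, every component of infinite area is strictly area minimizing, which Galloway and Miao had shown for asymptotically flat $3$-manifolds. We then prove that an asymptotically flat $n$-manifold of order $\tau>n-3$ with an unbounded static potential is Euclidean, provided its scalar curvature is nonnegative along the zero set. Examples show that this sign condition cannot be omitted and that $n-3$ cannot be lowered.
\end{abstract}

\section{Introduction}

Let $(M,g)$ be a Riemannian manifold of dimension $n\ge 3$, with Ricci tensor $\Ric$ and scalar curvature $R$. A positive function $f$ on $M$ determines the static metric
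\[
\bar g=-f^2dt^2+g \quad\text{on } \R\times M .
\]
If $G$ is the Einstein tensor of $\bar g$, then the energy density $\rho=f^{-2}G(\p_t,\p_t)$ and the stress tensor $\gamma=G|_{TM}$ satisfy
\begin{equation}\label{static}
\rho=\tfrac12R,\qquad f\Ric-\nabla^2f+(\Delta f)g=f(\gamma+\rho g).
\end{equation}
These equations remain meaningful where $f\le 0$. Following Galloway and Miao \cite{GM}, we call any smooth solution $f\not\equiv0$ of \eqref{static} a \emph{static potential} for $(M,g,\rho,\gamma)$. For $n=3$, \eqref{static} is equivalent to the system used in \cite{GM}, and for $\rho=0$, $\gamma=0$ it is the vacuum equation studied by Corvino \cite{Cor}. The \emph{null energy condition} (NEC) is the inequality
\begin{equation}\label{nec}
Q:=\gamma+\rho g\ge0 .
\end{equation}

The main theorem of \cite{GM} states that, on an asymptotically flat $3$-manifold obeying the NEC, each noncompact component of $f^{-1}(0)$ is strictly area minimizing. If in addition $R\ge0$ on all of $M$, a theorem of Chodosh and Eichmair \cite[Theorem 1.6]{CCE} then shows that such a component occurs only in $\R^3$. For $3\le n\le7$, Huang, Martin and Miao \cite{HMM} produced a noncompact area minimizing hypersurface from an unbounded vacuum potential on an asymptotically flat end. When $n\ge4$, however, such a hypersurface does not by itself force flatness \cite{EK}. More recently, a comparison theory for \eqref{static}--\eqref{nec} has been developed by Borghini and Fogagnolo \cite{BF} and by Colombo, Freitas, Mari and Rigoli \cite{CFMR}, building on \cite{Wy}. Its minimizing and splitting theorems concern compact horizons or closed hypersurfaces, and its global splitting theorems assume conditions on the ends.

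In this paper we remove both the asymptotic hypothesis and the restriction on the dimension from the theorem of Galloway and Miao. Section 2 contains the facts we need about the Fermat metric $f^{-2}g$. In Section 3 we bound from below the area of hypersurfaces in a component of $\{f\neq0\}$; cf.\ Theorems \ref{thm-minimal} and \ref{thm-trace}. In Section 4 we deduce that, on any complete manifold obeying the NEC,
\[
|S|\ \ge\ \min\{|D|,\,|\Sigma\setminus D|\}
\]
whenever $D$ is a compact domain in a component $\Sigma$ of $f^{-1}(0)$ and $S$ is a compact hypersurface with $\p S=\p D$; cf.\ Theorem \ref{thm-main}. Here $|\cdot|$ denotes area. Section 5 concerns asymptotically flat manifolds of order $\tau>n-3$. We prove that, unless $M$ is Euclidean, the scalar curvature is negative somewhere on the zero set of an unbounded static potential; cf.\ Theorem \ref{thm-rigid}. This goes beyond \cite{GM,CCE} even for $n=3$, since no sign is imposed on $R$ off the zero set. Section 6 gives nonflat examples, including ones with $R>0$ for every $0<\tau<n-3$.

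\section{Preliminaries}

In Sections 2--5, $(M,g)$ is smooth, connected, complete and without boundary, $\gamma$ is smooth, and $f$ is a static potential obeying the NEC. Areas, mean curvatures, and the words \emph{bounded} and \emph{divergent} refer to $(M,g)$. The mean curvature with respect to a unit normal $\nu$ is $H=\dv\nu$.

Eliminating $\Delta f$ from \eqref{static} gives
\begin{equation}\label{hess}
\nabla^2f=f\Big[\Ric-Q+\frac{\tr Q-R}{n-1}\,g\Big].
\end{equation}
As in \cite[Lemma 2.1]{GM}, uniqueness for the resulting ODE along geodesics shows that $\nabla f\neq0$ on $f^{-1}(0)$. By \eqref{hess}, the zero set is then a totally geodesic hypersurface, and $|\nabla f|$ is constant on each of its components. The closure of a component $U$ of $\{f\ne0\}$ is a manifold whose boundary $\p U$ is a union of components of $f^{-1}(0)$.

Fix such a $U$. Changing the sign of $f$ if necessary, we take $f>0$ on $U$. On $U$ we set
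\[
\tg=f^{-2}g,\qquad d\mu=f^{-1}dv_g,\qquad \cL u=\dv(f\nabla u).
\]
We write $\td$ for the distance of the Fermat metric $\tg$, and ``$1$-Lipschitz'' always refers to $\td$. In our generality $\tg$ need not be complete. We call a curve in $U$ \emph{short} if it is divergent and has finite $\tg$-length. Part (ii) of the next lemma shows that $\tg$ is incomplete exactly when there is a short curve. Part (i) is a local form of \cite[Lemma 3.1]{GM}.

\begin{lma}\label{lma-length}
\begin{enumerate}
\item[(i)] For each bounded set $K$ there is $\Lambda>0$ such that every curve in $U$ that starts at $x\in K$ and has $g$-length at least $1$ has $\tg$-length at least $\Lambda^{-1}\log(1+\Lambda/f(x))$.
\item[(ii)] Let $\beta:[0,T)\to U$, $T<\infty$, have unit $\tg$-speed and no limit in $U$. Then $\beta$ is short, and $\int_0^Tf(\beta(t))^2dt=\infty$.
\end{enumerate}
\end{lma}

\begin{proof}
(i) Let $\Lambda$ bound $|\nabla f|$ on the $1$-neighborhood of $K$. At $g$-arclength $s\le1$ we have $f\le f(x)+\Lambda s$. Now integrate $ds/f$.

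(ii) Suppose $\beta$ accumulates at a point $q\in M$ as $t\to T$. Since $f$ is bounded on the $g$-ball $B_2(q)$, each crossing of $B_2(q)\setminus B_1(q)$ uses a definite amount of $\tg$-length. So $\beta$ eventually stays in $B_2(q)$. There $|\beta'|_g=f$ and $|(\log f\circ\beta)'|\le|\nabla f|$ are bounded. Thus $\beta$ converges to a point where $f>0$, a contradiction. Hence $\beta$ is divergent. As $g$ is complete, $\int_0^Tf\,dt=\infty$, and the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

Consider a family of $\tg$-parallel hypersurfaces. It moves with velocity $f\nu$. Combining \eqref{static} with the identities $\p_tH=-\Delta_tf-(\Ric(\nu,\nu)+|\II|^2)f$ and $\Delta f=\Delta_tf+\nabla^2f(\nu,\nu)+H\,\nu f$ gives the monotonicity formula of Galloway (see \cite{Gal,GM}):
\begin{equation}\label{mono}
\p_t\Big(\frac Hf\Big)=-|\II|^2-Q(\nu,\nu)\le-\frac{f^2}{n-1}\Big(\frac Hf\Big)^2 .
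\end{equation}
If $\bar u$ is smooth and $f|\nabla\bar u|=1$, then the level sets of $\bar u$ form such a family and have mean curvature $\cL\bar u$. If moreover the restriction of $\bar u$ to a hypersurface $\Gamma$ has a local minimum at $x$, then
\begin{equation}\label{touch}
H_\Gamma(x)=\cL\bar u(x)-f\Delta_\Gamma\bar u(x)\le\cL\bar u(x),
\end{equation}
where $H_\Gamma$ is taken with respect to $f\nabla\bar u$.

Let $u$ be $1$-Lipschitz. A \emph{descent} of $u$ from $x$ is a curve $\beta$ of unit $\tg$-speed with $\beta(0)=x$ and $u(\beta(t))=u(x)-t$. It is necessarily a minimizing $\tg$-geodesic. We say that $\cL u\le c$ at $x$ \emph{in the barrier sense} if for every $\delta>0$ there is a smooth function $\bar u\ge u$ near $x$ with $\bar u(x)=u(x)$, $f|\nabla\bar u|=1$ and $\cL\bar u(x)\le c+\delta$.

\begin{lma}\label{lma-barrier}
Let $\beta$ be a descent of $u$ from $x$.
\begin{enumerate}
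\item[(i)] If $\int_\beta f^2dt=\infty$, then $\cL u\le0$ at $x$ in the barrier sense.
\item[(ii)] Suppose that $u=\td(\cdot,S)$, that $x\notin S$, and that $\beta$ ends at $p\in S$. Suppose $S$ contains a smooth hypersurface through $p$ whose mean curvature at $p$, in the direction of $-\beta'$, is at most $cf(p)$. Then $\cL u\le cf$ at $x$ in the barrier sense.
\end{enumerate}
In both cases the barriers can be chosen with $-\nabla\bar u(x)$ pointing along $\beta$.
\end{lma}

\begin{proof}
(i) Since $\beta$ minimizes beyond $\beta(t)$, the points $x$ and $\beta(t)$ are not conjugate. A local inverse of the $\tg$-exponential map at $\beta(t)$ gives a smooth radial function $r_t\ge\td(\beta(t),\cdot)$ near $x$ with $r_t(x)=t$. Put $\bar u=u(\beta(t))+r_t$, and let $\theta=H/f$ for the spheres about $\beta(t)$. If $\theta(x)>0$, then by \eqref{mono} we have $\theta>0$ and $(1/\theta)'\ge f^2/(n-1)$ on the whole segment. Hence in any case $\theta(x)\le(n-1)/\int_0^tf^2$, and this bound tends to $0$.

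(ii) Bend the hypersurface slightly away from $x$, keeping its tangent plane at $p$ and adding a small positive multiple of the metric to its second fundamental form there. The index form of $\beta$ was nonnegative and now becomes positive definite, so the new hypersurface has no focal point on the closed segment. Let $\bar u$ be the arclength parameter along its normal $\tg$-geodesics. These geodesics cross $S$, so $\bar u\ge u$ near $x$. The bound follows because $H/f$ does not increase along them.
\end{proof}

An inequality that holds in the barrier sense on an open set holds there in the sense of distributions \cite{Ish}. We may therefore add such inequalities, pass to locally uniform limits, and use the strong maximum principle for weak supersolutions.

Descents exist for two kinds of functions. The first is $u=\td(\cdot,S)$, with $S$ closed in $U$. The second is the \emph{escape time} of a nonempty class of short curves, where membership in the class depends only on the tail of the curve. Its value $u(x)$ is the infimum of the $\tg$-lengths of the curves in the class that start at $x$. In both cases, minimizing $u$ over a small $\tg$-sphere starts a descent from any point (not in $S$). A concatenation of descents is a descent, hence an unbroken geodesic, and its length is at most $u(x)$. By Lemma \ref{lma-length}(ii), a maximal descent either reaches $S$ or is short. Lemmas \ref{lma-length} and \ref{lma-barrier} now show that every escape time satisfies
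\begin{equation}\label{escape}
\cL u\le0,\qquad f|\nabla u|=1\ \text{a.e.},\qquad u\to\infty\ \text{at each point of }\p U .
\end{equation}

\section{Static potentials and area bounds}

For sets of finite perimeter we refer to \cite{Giu}. Given such a set $E\subset U$, let $P(E)$ be its $g$-perimeter in the open set $U$, and let $\p E\subset U$ be the support of its perimeter measure. After changing $E$ by a null set, each component of $U\setminus\p E$ lies in $E$ or in $U\setminus E$. For almost every $y\in\p U$, the characteristic function $\chi_E$ is essentially constant on an initial segment of the inward normal geodesic from $y$. The \emph{trace} $T(E)\subset\p U$ is the set where this constant is $1$.

This section is devoted to the following two estimates. In both, $|\p U|$ may be infinite.

\begin{thm}\label{thm-minimal}
Let $U$ be a component of $\{f\ne0\}$. Let $S$ be a nonempty minimal hypersurface without boundary that is properly immersed in $U$ and bounded in $M$. Then
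\[
|S|\ge\tfrac12|\p U| .
\]
\end{thm}

\begin{thm}\label{thm-trace}
Let $U$ be a component of $\{f\ne0\}$. If $E\subset U$ has finite perimeter and $\p E$ is bounded, then
\[
P(E)\ge\min\{|T(E)|,\,|\p U\setminus T(E)|\} .
\]
\end{thm}

Both follow by comparing lower and upper bounds for the linear growth of $\mu$. We give the lower bound first. The upper bound takes two lemmas, according to whether $\tg$ is complete.

\begin{lma}\label{lma-growth}
If $u$ is $1$-Lipschitz on $U$ and $E\subset U$ has finite perimeter, then
\[
\liminf_{t\to\infty}t^{-1}\mu(E\cap\{u<t\})\ge|T(E)| .
\]
\end{lma}

\begin{proof}
Let $C\subset\p U$ be compact, and let $(y,s)\in C\times(0,s_0]$ be $g$-normal coordinates on a collar. Replace $s$ by $\sigma=\int_s^{s_0}f(y,s')^{-1}ds'$, which ranges over $[0,\infty)$. Then $u\le c+\sigma$ for a constant $c$, and $d\mu=J\,d\sigma\,dy$, where $dy$ is the area element of $\p U$ and $J\to1$ as $\sigma\to\infty$. Hence
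\[
t^{-1}\mu(E\cap\{u<t\})\ge\int_C\Big(t^{-1}\int_0^{t-c}\chi_EJ\,d\sigma\Big)dy .
\]
The expression in parentheses tends to $1$ for almost every $y\in C\cap T(E)$. Apply Fatou's lemma and let $C$ exhaust $\p U$.
\end{proof}

\begin{lma}\label{lma-complete}
Suppose $\tg$ is complete on $U$.
\begin{enumerate}
\item[(i)] The conclusion of Theorem \ref{thm-minimal} holds.
\item[(ii)] If $F\subset U$ has finite perimeter, locally minimizes perimeter in $U$, and is not a null set, then $P(F)\ge|\p U\setminus T(F)|$.
\end{enumerate}
\end{lma}

\begin{proof}
(i) We estimate volume as in Heintze and Karcher \cite{HK}. Let $d=\td(\cdot,S)$. Every $x\in U\setminus S$ lies on a normal $\tg$-geodesic from $S$, at parameter $d(x)$, with no earlier focal point. Along such a geodesic $H\le0$ by \eqref{mono}, so the $g$-area element of the parallel hypersurfaces does not increase. The measure $d\mu$ is the product of this area element with $dt$. There are two normals at each point of $S$, so
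\begin{equation}\label{hk}
\mu(\{d<t\})\le2t\,|S| .
\end{equation}
Now apply Lemma \ref{lma-growth} with $E=U$.

(ii) If $\p F=\emptyset$, then $F=U$ and there is nothing to prove. Otherwise let $d=\td(\cdot,\p F)$. Singularities of $\p F$ are handled by an observation of Gromov \cite{Gro}. If $p\in\p F$ is nearest to a point $x\notin F\cup\p F$, then a small $\tg$-ball touches $\p F$ at $p$ from one side. A tangent cone at $p$ is thus a minimizing cone in a half-space, hence a hyperplane, and $p$ is a regular point \cite{Giu}. So the argument for \eqref{hk} applies to the regular part of $\p F$, and only the outward normal is used. It gives $\mu(\{d<t\}\setminus F)\le tP(F)$. Apply Lemma \ref{lma-growth} with $E=U\setminus F$.
\end{proof}

\begin{lma}\label{lma-incomplete}
Let $E\subset U$ have finite perimeter, with $\p E$ bounded. If some short curve has its tail in $U\setminus E$, then $P(E)\ge|T(E)|$.
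\end{lma}

\begin{proof}
We may assume $\p U\ne\emptyset$. Since $\p E$ is bounded, each short curve has its tail in $E$ or in $U\setminus E$. Let $u$ be the escape time of the curves of the second kind. By \eqref{escape}, the sets $\p E\cap\{u\le t\}$ are compact.

We first show that no short curve has its tail in $E$. Otherwise, let $v$ be the escape time of such curves. Two short curves from $x$, one of each kind, together form a curve that meets $\p E$. It follows that $\inf_U(u+v)=\inf_{\p E}(u+v)$, and the latter infimum is attained. Since $\cL(u+v)\le0$, the function $u+v$ is constant. This is impossible, because it tends to $\infty$ at $\p U$.

Next we show that $E\cap\{u\le t\}$ has compact closure in $U$. It suffices to consider a sequence $x_j$ in this set with $x_j\notin\p E$. A maximal descent of $u$ from $x_j$ is short, so it meets $\p E$. Reversing it from the first such point gives a $\tg$-geodesic $\beta_j:[0,t_j]\to E\cup\p E$, with $t_j\le t$, that starts in the compact set $\p E\cap\{u\le t\}$ and ends at $x_j$. Along a subsequence, the initial vectors converge and $t_j\to t_*$. The limit geodesic $\beta$ is defined on all of $[0,t_*]$, for otherwise it would be a short curve with tail in $E$. Thus $x_j\to\beta(t_*)\in U$.

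Finally, let $\eta\in C_c^\infty(U)$, $0\le\eta\le1$, be equal to $1$ near the closure of $E\cap\{u\le t\}$. Choose smooth functions $0\le\chi_k\le1$ with $\chi_k\to\chi_E$ in $L^1_{loc}$ and $\int_U|\nabla\chi_k|\to P(E)$. For $\zeta_k=\eta\,\chi_k\,(1-u/t)_+$, \eqref{escape} gives $\int_Uf\langle\nabla u,\nabla\zeta_k\rangle\,dv_g\ge0$. Letting $k\to\infty$ and using $f|\nabla u|=1$, we obtain
\[
t^{-1}\mu(E\cap\{u<t\})=t^{-1}\int_{E\cap\{u<t\}}f|\nabla u|^2dv_g\le P(E).
\]
Lemma \ref{lma-growth} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-minimal}]
By Lemma \ref{lma-complete}, we may assume that $\tg$ is incomplete. We may also assume $|S|<\infty$. Let $u$ be the escape time of all short curves, and let $d=\td(\cdot,S)$. Lemma \ref{lma-barrier} gives $\cL d\le0$ on $U\setminus S$; we use part (ii) when a maximal descent reaches $S$, and part (i) when it is short.

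By \eqref{escape}, $u|_S$ attains its minimum at some point $p$. As $u$ is $1$-Lipschitz, $u+d\ge u(p)$ on $U$. Along a maximal descent $\beta$ of $u$ from $p$ we have $u+d\le u(p)$, so equality holds and $d(\beta(t))=t$. Thus $\beta(t)$ lies in a single component $W$ of $U\setminus S$ for all $t>0$. By the strong maximum principle, $u+d=u(p)$ on $W$. In particular $u$ is bounded on $W$, so $\overline W\cap\p U=\emptyset$.

The set $E=U\setminus W$ therefore has $T(E)=\p U$. It also has $\p E\subset S$ and $P(E)\le|S|$. Since $\beta$ is short, Lemma \ref{lma-incomplete} gives $|S|\ge|\p U|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-trace}]
If $\tg$ is incomplete, Lemma \ref{lma-incomplete} applies to $E$ or to $U\setminus E$. Suppose $\tg$ is complete. For $F\subset U$ of finite perimeter, put
\[
\mathcal F(F)=P(F)+|T(F)\sd T(E)| .
\]
In the double of $\overline U$, the set that equals $F$ on one side and $E$ on the other has perimeter $\mathcal F(F)+P(E)$. Hence $\mathcal F$ is lower semicontinuous under $L^1_{loc}$ convergence, and by local compactness it has a minimizer $F$. This set locally minimizes perimeter in $U$, and $\mathcal F(F)\le\mathcal F(E)=P(E)$.

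If $F$ is null, this reads $|T(E)|\le P(E)$. Otherwise Lemma \ref{lma-complete}(ii) gives
\[
P(E)\ge|\p U\setminus T(F)|+|T(F)\setminus T(E)|\ge|\p U\setminus T(E)| . \qedhere
\]
\end{proof}

\begin{remark}
For surfaces of finite area, these estimates contain \cite[Theorem 3.1]{GM}. In the setting of that theorem, either $|\p U|=\infty$, or $U$ contains an end on which $f$ has a positive limit. In the second case $\mu(\{d<t\})$ grows faster than \eqref{hk} allows.
\end{remark}

\section{Minimizing properties of the zero set}

Let $\Sigma$ be a component of $f^{-1}(0)$, and let $D\subset\Sigma$ be a compact domain with smooth boundary. We say that $S$ \emph{spans} $\p D$ if $S$ is a compact immersed hypersurface of $M$ whose boundary is mapped diffeomorphically onto $\p D$. It need not be connected, orientable, or homologous to $D$. Our main result is the following.

\begin{thm}\label{thm-main}
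Let $(M,g)$ be a complete manifold of dimension $n\ge3$, and let $f$ be a static potential obeying the NEC. Let $D$ be a compact domain in a component $\Sigma$ of $f^{-1}(0)$. Then every $S$ that spans $\p D$ satisfies
\begin{equation}\label{main}
|S|\ge\min\{|D|,\,|\Sigma\setminus D|\} .
\end{equation}
If $|D|<|\Sigma\setminus D|$, equality holds only for $S=D$. In particular, if $\Sigma$ has infinite area, then it is strictly area minimizing.
\end{thm}

\begin{proof}
Let $U_+$ and $U_-$ be the components of $\{f>0\}$ and $\{f<0\}$ adjacent to $\Sigma$. For measurable $A\subset\Sigma$, write $\|A\|=\min\{|A|,|\Sigma\setminus A|\}$. This is unchanged by passing to the complement, so $\|A\sd A'\|\le\|A\|+\|A'\|$.

The sum $S+D$ is a cycle mod $2$. Let $Z$ be the set of points that it covers an odd number of times. Then
\begin{equation}\label{split}
|S|\ge|Z\cap U_+|+|Z\cap U_-|+|(Z\cap\Sigma)\sd D| .
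\end{equation}
In a small ball, $Z$ is, up to null sets, the reduced boundary of exactly two sets of finite perimeter, and these are complementary (see \cite[4.2.26]{Fed}). The two local choices define a double cover $\pi:\hat M\to M$. They also define a set $\hat E\subset\hat M$ with reduced boundary $\pi^{-1}(Z)$, which the deck transformation exchanges with its complement.

Suppose first that $\hat U=\pi^{-1}(U_+)$ is connected. Then $\hat M$ is connected and complete, $f\circ\pi$ is a static potential obeying the NEC, and $\hat U$ is a component of $\{f\circ\pi\ne0\}$. The deck transformation exchanges $T(\hat E\cap\hat U)$ with its complement in $\p\hat U$, so both have area $|\p U_+|$. Theorem \ref{thm-trace} gives
\[
2|S|\ge P(\hat E\cap\hat U)\ge|\p U_+|\ge|\Sigma|\ge2\|D\| .
\]
The same argument applies if $\pi^{-1}(U_-)$ is connected.

In the remaining case, $\pi$ is trivial over $U_+\cup\Sigma$ and over $U_-\cup\Sigma$. Since $\Sigma$ is connected, it is trivial over $N=U_+\cup\Sigma\cup U_-$. So $Z\cap N$ is the reduced boundary in $N$ of a set $E\subset N$. Let $T_\pm=T(E\cap U_\pm)\cap\Sigma$. Then $Z\cap\Sigma=T_+\sd T_-$ up to a null set, and Theorem \ref{thm-trace} gives $|Z\cap U_\pm|\ge\|T_\pm\|$. By \eqref{split},
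\[
|S|\ge\|T_+\|+\|T_-\|+\|T_+\sd T_-\sd D\|\ge\|D\| .
\]
This proves \eqref{main}.

Now suppose $|S|=|D|<|\Sigma\setminus D|$. By \eqref{main}, $S$ has least area, so it is minimal. The part of $S$ in $U_\pm$ has no boundary, is properly immersed in $U_\pm$, and has area less than $\frac12|\p U_\pm|$. By Theorem \ref{thm-minimal} it is empty. Thus $Z\cap U_\pm=\emptyset$, we are in the last case above, and each of $T_\pm$ is $\emptyset$ or $\Sigma$. So $S$ covers almost all of $D$ or almost all of $\Sigma\setminus D$. The latter has too much area. Hence $S$ covers $D$, and as $|S|=|D|$ we conclude that $S=D$.
\end{proof}

Theorem \ref{thm-main} also restricts the components of finite area.

\begin{cor}\label{cor-index}
Under the hypotheses of Theorem \ref{thm-main}, every component of $f^{-1}(0)$ has Morse index at most one.
\end{cor}

\begin{proof}
Otherwise the Jacobi operator has a negative second Dirichlet eigenvalue on some compact connected domain in $\Sigma$, possibly $\Sigma$ itself. A corresponding eigenfunction $v$ changes sign. For small regular values $\pm\ep$, the domains $\{v\ge\ep\}$ and $\{v\le-\ep\}$ are disjoint and both unstable. One of them has at most half the area of $\Sigma$, which contradicts \eqref{main}.
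\end{proof}

\begin{remark}
A coordinate function on the round sphere is a static potential with $Q=0$. Rotating half of the equator about its boundary gives equality in Theorems \ref{thm-minimal} and \ref{thm-trace}, and shows that uniqueness in Theorem \ref{thm-main} can fail when $|D|=|\Sigma\setminus D|$. A domain containing more than half of a closed $\Sigma$ is never minimizing.
\end{remark}

\begin{remark}
In an asymptotically flat $3$-manifold, a noncompact component of $f^{-1}(0)$ is asymptotically planar and has infinite area. So Theorem \ref{thm-main} contains \cite[Theorem 4.1]{GM}. We do not know whether a noncompact component of finite area must be area minimizing. Corollary \ref{cor-index} may be compared with work of Cruz, Lima and de Sousa \cite{CLS}, who showed by min-max methods that the unstable horizons of a class of three-dimensional electrostatic systems have index one.
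\end{remark}

\section{Rigidity of unbounded static potentials}

We now suppose that $(M,g,\rho,\gamma)$ is \emph{asymptotically flat of order $\tau>0$}. This means that the complement of a compact set consists of finitely many ends, each diffeomorphic to the exterior of a ball in $\R^n$, on which
\begin{equation}\label{af}
g_{ij}=\delta_{ij}+O_2(|x|^{-\tau}),\qquad\gamma_{ij}=O(|x|^{-2-\tau}).
\end{equation}
Neither $\rho$ nor $\gamma$ is assumed to be integrable. If $f$ is unbounded on an end $\cE$, then by Lemma \ref{lma-asymp} below exactly one component $\Sigma$ of $f^{-1}(0)$ is unbounded in $\cE$. Let $\nu$ be its unit normal.

\begin{thm}\label{thm-rigid}
Let $(M,g,\rho,\gamma)$ be complete, asymptotically flat of order $\tau>n-3$, and obey the NEC. Let $f$ be a static potential that is unbounded on an end, and let $\Sigma$ be as above. Suppose that one of the following holds:
\begin{enumerate}
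\item[(a)] $\int_\Sigma\Ric(\nu,\nu)\ge0$;
\item[(b)] $R\ge0$ along $\Sigma$;
\item[(c)] $n=3$ and $\int_\Sigma R\ge0$.
\end{enumerate}
Then $(M,g)$ is isometric to $\R^n$, $f$ is affine, and $\rho=0$, $\gamma=0$.
\end{thm}

The idea of the proof is that a Busemann function of $\tg$ leaves on $\Sigma$ a positive supersolution of the Jacobi equation, while each of (a)--(c) produces a subsolution. The two must agree, and this forces $M$ to split.

We write $m=n-1$, $y=(x_1,\dots,x_m)$, $V=\Ric(\nu,\nu)$ and $\cJ=\Delta_\Sigma+V$. As before, $U_\pm$ are the components of $\{\pm f>0\}$ adjacent to $\Sigma$. Part (i) of the first lemma is essentially known \cite{BC,HMM}.

\begin{lma}\label{lma-asymp}
After a rotation of the coordinates on $\cE$ and a rescaling of $f$, the following hold.
\begin{enumerate}
\item[(i)] $\p f=e_n+O_1(|x|^{-\tau})$. Near infinity in $\cE$, the zero set is a graph $x_n=q(y)$, and its induced metric is $\delta+O_2(|y|^{-\tau})$.
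\item[(ii)] $|\nabla f|=1$ on $\Sigma$, and $\big||\nabla f|-1\big|\le C|f|\,|x|^{-1-\tau}$ near infinity in $\cE$.
\item[(iii)] $\tg$ is complete on $U_\pm$, and $U_\pm\setminus\cE$ is bounded. In particular, $\Sigma$ has one end.
\end{enumerate}
\end{lma}

\begin{proof}
(i) Let $r=|x|$. On each end, \eqref{hess} and \eqref{af} give
\[
|\p^2f|\le Cr^{-1-\tau}\big(|\p f|+r^{-1}|f|\big).
\]
By Gronwall's inequality along rays, $\p f$ is bounded. Hence $\p^2f=O(r^{-1-\tau})$ and $\p f=a+O(r^{-\tau})$ for a constant vector $a$. If $a=0$, the displayed inequality improves any bound $\p f=O(r^{-\sigma})$, $0<\sigma<1$, to $\p f=O(r^{-\sigma-\tau})$. After finitely many steps we find that $f$ is bounded. So $a\ne0$ on $\cE$, and we may take $a=e_n$.

The implicit function theorem now gives the graph, with $\p q=O_1(|y|^{-\tau})$. Since it is totally geodesic, $\p^2q$ is a sum of Christoffel symbols multiplied by polynomials in $\p q$. Thus $\p^3q=O(|y|^{-2-\tau})$, and the claim about the metric follows.

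(ii) On $\Sigma$, $|\nabla f|$ is constant and tends to $1$. Where $|f|\ge r/10$, the estimate follows from (i). Elsewhere, integrate $\nabla^2f=O(r^{-1-\tau})$ along the segment parallel to $e_n$ from $x$ to $\Sigma$, whose length is at most $2|f(x)|$.

(iii) As $|\nabla f|$ is bounded on $M$, there are no short curves. For the second claim we argue as in \cite[Theorem 3.1]{GM}. Suppose $U=U_\pm$ is unbounded in another end. Let $S_1$, $S_2$ be large coordinate spheres in the two ends. By Lemma \ref{lma-length}(i), some $\tg$-geodesic realizes the distance from $S_1\cap U$ to $S_2\cap U$. It leaves $S_1$ along the inward normal, for which $H<0$, and reaches $S_2$ along the outward normal. Lemma \ref{lma-barrier}(ii) and \eqref{touch} then show that the outward mean curvature of $S_2$ is negative at the endpoint. This is false for large spheres.
\end{proof}

Since $2+\tau>m$, the functions $V$ and $R$ are integrable on $\Sigma$. In the next two lemmas $U=U_+$, and $\nu=\nabla f$ along $\Sigma$.

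\begin{lma}\label{lma-busemann}
There is a $1$-Lipschitz function $b$ on $U$, bounded below on bounded sets, such that:
\begin{enumerate}
\item[(i)] $b+\log f=O(|x|^{-\tau})$ at infinity;
\item[(ii)] from each point there is a divergent descent of $b$, defined on $[0,\infty)$, along which $f\to\infty$; in particular $\cL b\le0$;
\item[(iii)] $b\to\infty$ at each point of $\p U$, and $b+\log f$ is bounded near each point of $\Sigma$.
\end{enumerate}
\end{lma}

\begin{proof}
Consider a curve from $x$, of $g$-length $\ell$, along which $|\nabla f|\le1+\kappa f$. At arclength $s$ we have $f\le(f(x)+s)e^{\kappa s}$. Since $e^{-\kappa s}\ge1-\kappa s$, the $\tg$-length of the curve is at least
\begin{equation}\label{curve}
\log\frac{f(x)+\ell}{f(x)}-\kappa\ell .
\end{equation}
Put $b_k=\td(\cdot,U\cap\{f=k\})-\log k$. We claim that
\begin{equation}\label{bk}
|b_k(x)+\log f(x)|\le C|x|^{-\tau}\quad\text{if $|x|$ is large and $k\ge2|x|$.}
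\end{equation}

For the upper bound, follow the gradient line of $f$ from $x$, with $g$-arclength $s$. Its direction is close to $e_n$, and $x_n\ge-o(|x|)$, so it stays at coordinate radius at least $(|x|+s)/2$. By Lemma \ref{lma-asymp}(ii),
\[
\frac1f-\frac{d}{ds}\log f=\frac{1-|\nabla f|}f\le C(|x|+s)^{-1-\tau},
\]
and we integrate until $f=k$.

For the lower bound, take any curve from $x$ to $\{f=k\}$. On its initial part of $g$-length $\ell=|x|/4$, the estimate \eqref{curve} holds with $\kappa=C\ell^{-1-\tau}$, and there $f\le f_1:=(f(x)+\ell)e^{\kappa\ell}<k$. The rest of the curve crosses all levels of $f$ between $f_1$ and $k$. On these levels $|\nabla f|\le1+Cf^{-\tau}$, so the rest has $\tg$-length at least $\log(k/f_1)-Cf_1^{-\tau}$. Adding the two contributions proves \eqref{bk}.

Let $b$ be a locally uniform limit of a subsequence of the $b_k$. Then (i) holds. A curve to $\{f=k\}$ from inside a fixed large coordinate sphere must cross that sphere, so \eqref{bk} shows that $b$ is bounded below on bounded sets. Shortest geodesics from $x$ to $\{f=k\}$ subconverge to a descent of $b$ defined on $[0,\infty)$. Along it $b\to-\infty$, so it diverges, and $f\to\infty$ by (i). With Lemma \ref{lma-barrier}(i), this gives (ii).

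Applying Lemma \ref{lma-length}(i) to the initial part of a descent shows that $b\to\infty$ at $\p U$. Near a point of $\Sigma$ we have $\big||\nabla f|-1\big|\le\kappa f$ for some $\kappa$. Applying \eqref{curve} to a descent, with a fixed small $\ell$, gives $b\ge-\log f-C$ there. Following gradient lines of $f$ for a fixed small length gives $b\le-\log f+C$.
\end{proof}

For $p\in\Sigma$ define
\[
\phi(p)=\liminf_{U\ni x\to p}f(x)e^{b(x)} .
\]
By Lemma \ref{lma-busemann}, $\phi$ is positive, finite and lower semicontinuous, and
\begin{equation}\label{phi}
\phi=1+O(|y|^{-\tau}).
\end{equation}
If $\psi>0$ is smooth on a compact domain in $\Sigma$, we write $\Gamma_\ep$ for the $g$-normal graph of $\ep\psi$ over that domain. On $\Gamma_\ep$, with the normal pointing away from $\Sigma$,
\begin{equation}\label{graph}
f=\ep\psi+O(\ep^2),\qquad H=-\ep\,\cJ\psi+O(\ep^2).
\end{equation}

\begin{lma}\label{lma-super}
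If a smooth function $\psi$ touches $\phi$ from below at $p\in\Sigma$, then $\cJ\psi(p)\le0$.
\end{lma}

\begin{proof}
After subtracting a term of fourth order, we may assume that $0<\psi<\phi$ on $B\setminus\{p\}$, where $B$ is a small closed ball about $p$. The graphs $\Gamma_\ep$ over $B$ foliate a one-sided neighborhood of $B$. We regard $\ep$ as a function on this neighborhood.

By \eqref{graph} and the definition of $\phi$, there are $\ep_j\to0$ and $x_j\in\Gamma_{\ep_j}$ with $\ep_je^{b(x_j)}\to1$. Let $z_j$ minimize $b$ on $\Gamma_{\ep_j}$. At any limit point of the $z_j$ we have $\phi/\psi\le1$. Hence $z_j\to p$.

Over $\p B$ we have $\ep e^b\ge1+c$ for some $c>0$ and all small $\ep$. So for large $j$, $b\ge b(z_j)$ on the whole boundary in $U$ of the region $\{0<\ep\le\ep_j\}$. The descent from $z_j$ given by Lemma \ref{lma-busemann} diverges, and $b$ strictly decreases along it. It therefore does not enter this region.

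Each barrier $\bar b$ associated with this descent has a local minimum on $\Gamma_{\ep_j}$ at $z_j$. By the last paragraph, $f\nabla\bar b(z_j)$ is the normal pointing toward $\Sigma$. By \eqref{touch} and Lemma \ref{lma-barrier}(i), the mean curvature for the opposite normal satisfies $H(z_j)\ge0$. Now divide by $\ep_j$ in \eqref{graph} and let $j\to\infty$.
\end{proof}

\begin{prop}\label{prop-split}
Suppose there is a smooth function $\psi>0$ on $\Sigma$ with $\cJ\psi\ge0$. If $m=2$, suppose that $\psi\equiv1$. If $m\ge3$, suppose that
\[
\psi=1+A|y|^{2-m}+o(|y|^{2-m})\ \text{ with }A\ge0,\qquad\nabla\psi=O(|y|^{1-m}).
\]
Then the conclusion of Theorem \ref{thm-rigid} holds.
\end{prop}

\begin{proof}
We first show that $\phi=\psi$. Let $v=\phi/\psi$ and $L=\Delta_\Sigma+2\langle\nabla\log\psi,\nabla\,\cdot\,\rangle$. We have $\cJ(\chi\psi)=\psi L\chi+\chi\cJ\psi$. So by Lemma \ref{lma-super}, $L\chi\le0$ wherever a smooth function $\chi$ touches $v$ from below. This is all that Hopf's proof of the strong minimum principle requires. As $v\to1$ at infinity, either $v\equiv1$ or $v>1$ everywhere.

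Suppose $v>1$. Let $r=|y|$, fix $0<\alpha<\min\{\tau,1\}$, and put
\[
\chi=r^{2-m}+r^{2-m-\alpha}\quad(m\ge3),\qquad\chi=1+r^{-\alpha}-\delta\log r\quad(m=2),
\]
where $0<\delta<1$. There are $r_1$ and $c>0$, independent of $\delta$, such that $L\chi>0$ for $r\ge r_1$ and $v-1\ge c\chi$ for $r=r_1$. The function $v-1-c\chi$ has no local minimum in $\{r>r_1\}$, and its limit at infinity is $0$ or $+\infty$. Hence $v\ge1+c\chi$ for $r\ge r_1$. If $m\ge3$, this contradicts $v\le1+o(r^{2-m})$, which follows from \eqref{phi}, $\tau>m-2$ and $A\ge0$. If $m=2$, letting $\delta\to0$ contradicts $v\to1$. Thus $\phi=\psi$, and Lemma \ref{lma-super} gives $\cJ\psi=0$.

Next we show that $\cL b=0$, adapting the splitting arguments of \cite{CG,Kas} to a boundary at infinite distance. Exhaust $\Sigma$ by compact domains $D_j$, and fix $p$ in the interior of $D_1$. By \eqref{graph}, $\cJ\psi=0$ and $\phi=\psi$, we can choose $\ep_j\to0$ so that the graph $\Gamma_j$ of $\ep_j\psi$ over $D_j$ has height at most $1$ and
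\[
|H|\le f/j,\qquad b+\log\ep_j\ge-1/j\quad\text{on }\Gamma_j .
\]
We can also arrange that $b(x_j)+\log\ep_j\le1/j$ at some $x_j\in\Gamma_j$, with $x_j\to p$. Put
\[
d_j=\td(\cdot,\Gamma_j)+\log\ep_j .
\]
Then $b+d_j\ge-1/j$ on $U$. Let $z_j$ be the point at time $-\log\ep_j$ on a descent of $b$ from $x_j$. Then $|b(z_j)|\le1/j$ and $d_j(z_j)\le0$.

By Lemma \ref{lma-busemann}(i), $f\le2e^{-b}$ on $U$ outside a compact set $K\subset M$. Along a curve of unit $\tg$-speed that starts on $\Gamma_j$, we therefore have $f\le2\ep_je^{t+1}$ at those times $t$ when it is outside $K$. If its $\tg$-length is at most $c-\log\ep_j$, then its part outside $K$ has $g$-length at most $2e^{c+1}$. Consequently,
\begin{equation}\label{near}
x\in\Gamma_j,\quad \td(x,x')\le c-\log\ep_j\quad\Longrightarrow\quad\operatorname{dist}_g(x,x')\le2e^{c+1}+\operatorname{diam}K .
\end{equation}
In particular the $z_j$ are bounded. Since $b\to\infty$ at $\p U$, a subsequence converges to a point $z\in U$. Along a further subsequence, $d_j\to d$ locally uniformly, where $b+d\ge0$ with equality at $z$.

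Given a compact subset of $U$, \eqref{near} shows that the points of $\Gamma_j$ nearest to its points stay in a bounded set. For large $j$ they are therefore interior points of $\Gamma_j$, and Lemma \ref{lma-barrier}(ii) gives $\cL d_j\le f/j$ on the compact set. Hence $\cL d\le0$. By the strong maximum principle, $b+d\equiv0$. So $\cL b=0$, $b$ is smooth, and $f|\nabla b|=1$.

It remains to identify the metric. Since $\tg$ is complete, the $\tg$-gradient flow of $t=-b$ identifies $U$ with $\R\times N$, with $N$ connected and $g=f^2dt^2+h_t$. The slices are minimal. By \eqref{mono} they are totally geodesic, so $h_t=h$, and $Q(e,e)=0$ for $e=f^{-1}\p_t$. Let $X$ be tangent to $N$. Then $Q(e,X)=0$ because $Q\ge0$, and $\Ric(e,X)=0$ by the Codazzi equation. So \eqref{static} gives
\[
0=\nabla^2f(X,e)=X(\p_t\log f).
\]
Thus $\log f(t,p')-\log f(t,p'')$ is independent of $t$, for any $p',p''\in N$. As $t\to\infty$, each flow line diverges and $\log f-t\to0$ along it. Hence $f$ depends only on $t$.

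With $dz=f\,dt$, we find that $(U,g)$ is a product $\big((z_0,\infty)\times N,\ dz^2+h\big)$, and $h$ is complete. The curvature is independent of $z$ and tends to $0$ as $z\to\infty$, so it vanishes. Since $\p U\ne\emptyset$, $z_0$ is finite, and the completion $\overline U$ is $[z_0,\infty)\times N$. Its boundary is connected, so $\p U=\Sigma$.

The same reasoning applies to $-f$ on $U_-$. Hence $M=U_+\cup\Sigma\cup U_-$ is flat. It is complete and has Euclidean volume growth, so it is $\R^n$. Finally, $f$ and $\nabla^2f$ are constant on the hyperplanes parallel to $\Sigma$, and $\nabla^2f\to0$ at infinity. So $f$ is affine, and \eqref{static} gives $\rho=0$, $\gamma=0$.
\end{proof}

In case (b) with $n\ge4$ we shall use the positive mass inequality in the following form. \emph{Let a complete manifold of dimension $m\ge3$ have one end, on which the metric is $\delta+O_2(|y|^{-\sigma})$ with $\sigma>(m-2)/2$. If its scalar curvature is nonnegative and integrable, then its ADM mass is nonnegative.} This is due to Schoen and Yau for $m\le7$ \cite{SY,Sch}. For larger $m$, see \cite{SY2} and Brendle and Wang \cite{BW}, together with the reduction to harmonically flat ends in \cite{Sch}.

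\begin{proof}[Proof of Theorem \ref{thm-rigid}]
Since $|\Sigma|=\infty$, Theorem \ref{thm-main} shows that $\Sigma$ is stable:
\begin{equation}\label{stable}
\int_\Sigma V\zeta^2\le\int_\Sigma|\nabla\zeta|^2\qquad\text{for all }\zeta\in C_c^\infty(\Sigma).
\end{equation}
The Gauss equation reads $R=R_\Sigma+2V$. We construct the function $\psi$ required in Proposition \ref{prop-split}.

Suppose $n=3$. By the Gauss--Bonnet theorem, $\int_\Sigma R_\Sigma=4\pi(\chi(\Sigma)-1)\le0$. So (b) and (c) each imply (a). As $\Sigma$ has quadratic area growth, a logarithmic cut-off extends \eqref{stable} to $\zeta=1+s\xi$, with $s\in\R$ and $\xi\in C_c^\infty(\Sigma)$. Taking $s=0$ gives $\int_\Sigma V=0$. The term linear in $s$ then gives $\int_\Sigma V\xi=0$ for all $\xi$. Hence $V=0$, and we take $\psi=1$.

Suppose $n\ge4$. We use the conformal factor from the dimension reduction of Schoen and Yau \cite{Sch}. Let $c=\frac{m-2}{2(m-1)}<1$, $p>m$ and $\frac{m-2}2<\delta<m-2$. The operator
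\[
\Delta_\Sigma+cV:W^{2,p}_{-\delta}\to L^p_{-\delta-2}
\]
between weighted spaces is Fredholm of index zero \cite{Bar}. Inequality \eqref{stable} extends to $W^{2,p}_{-\delta}$ and shows that the operator is injective. So there is a solution $w=1+v$, with $v\in W^{2,p}_{-\delta}$, of
\[
\Delta_\Sigma w+cVw=0 .
\]
Testing this equation with the negative part of $w$ and using \eqref{stable} gives $w\ge0$. By the strong maximum principle, $w>0$. Since $\Delta_\Sigma w=O(|y|^{-2-\tau})$ and $2+\tau>m$, we have an expansion \cite[Theorem 1.17]{Bar}
\[
w=1+A|y|^{2-m}+O_1(|y|^{2-m-\sigma})
\]
for some $\sigma>0$. The function $\psi=w^{1/c}$ satisfies
\[
\cJ\psi=\frac1c\Big(\frac1c-1\Big)w^{\frac1c-2}|\nabla w|^2\ge0 .
\]
It therefore suffices to show that $A\ge0$. Integration by parts and \eqref{stable} give
\begin{equation}\label{flux}
(m-2)|S^{m-1}|\,A=c\int_\Sigma Vw=c\int_\Sigma V+\int_\Sigma\big(|\nabla v|^2-cVv^2\big)\ge c\int_\Sigma V .
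\end{equation}
This settles case (a).

In case (b), we first modify $V$ near infinity, in order to control two derivatives of the conformal factor. Choose $C$ with $|V|\le C|y|^{-2-\tau}$ near infinity. Let $V_j\ge V$ interpolate between $V$ on the region inside $\{|y|=j\}$ and $C|y|^{-2-\tau}$ on $\{|y|\ge2j\}$. The corresponding operators converge in norm. So for large $j$ there are positive solutions $w_j$ of $\Delta_\Sigma w_j+cV_jw_j=0$, with $w_j\to w$ uniformly. By the first equality in \eqref{flux}, their coefficients satisfy $A_j\to A$. By Schauder estimates, $w_j=1+O_2(|y|^{2-m})$. The metric $w_j^{4/(m-2)}g_\Sigma$ has the integrable scalar curvature
\[
w_j^{-4/(m-2)}(R_\Sigma+2V_j)\ge w_j^{-4/(m-2)}R\ge0 .
\]
Because $\tau>m-2$, the metric $g_\Sigma$ has mass zero, so the new metric has mass $2A_j$. The positive mass inequality gives $A_j\ge0$, and hence $A\ge0$.
\end{proof}

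\begin{cor}\label{cor-rigid}
Let $(M,g,\rho,\gamma)$ be complete and asymptotically flat of order $\tau>n-3$, and suppose that
\begin{equation}\label{dec}
\rho\ge|\gamma(X,X)|\quad\text{for all unit vectors }X .
\end{equation}
If there is an unbounded static potential, then $(M,g)$ is isometric to $\R^n$.
\end{cor}

\begin{proof}
Condition \eqref{dec} implies both the NEC and $R\ge0$.
\end{proof}

\begin{remark}
For $n=3$, Corollary \ref{cor-rigid} was proved in \cite{GM} for asymptotically Schwarzschildean ends, and for $\tau>\frac12$ it follows from \cite{GM} and \cite{CCE}. In that dimension Theorem \ref{thm-rigid} allows any $\tau>0$, replaces $R\ge0$ by the single inequality $\int_\Sigma R\ge0$, and does not use the positive mass theorem. When the sources decay fast enough, one can also relate Killing fields to the ADM energy-momentum \cite{BC,CM} and appeal to the positive mass theorem on $M$. That approach needs $R\ge0$ everywhere. The result of \cite{HMM} differs from ours in that its vacuum potential need only be defined on an end.
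\end{remark}

\begin{remark}
The condition $\tau>n-3$, and its use to make the mass of a hypersurface vanish, appear in the work of Eichmair and Koerber \cite{EK} on limits of isoperimetric surfaces for $n\le7$. They also construct nonflat manifolds with $R\ge0$ that contain noncompact area minimizing hypersurfaces which are stable under asymptotically constant variations. Thus for $n\ge4$ the conclusion of Theorem \ref{thm-rigid} does not follow from these properties of $\Sigma$ alone.
\end{remark}

\section{Examples}

We first check that the NEC alone does not give rigidity. The following metrics are modeled on the vacuum bubbles of Coleman and De Luccia \cite{CDL}.

\begin{prop}
For each $n\ge3$ there is a nonflat metric on $\R^n$, Euclidean outside a compact set, for which $f=x_n$ is a static potential obeying the NEC, with $\rho$ and $\gamma$ compactly supported.
\end{prop}

\begin{proof}
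Let $k(r)$ be smooth and nonincreasing, equal to $1$ near $r=0$ and to $0$ for large $r$. Let $g=ds^2+r^2g_{S^{n-1}}$, where $ds=(1+r^2k)^{-1/2}dr$. The radial and tangential sectional curvatures are $K_1=-k-\frac12rk'$ and $K_2=-k$, and
\[
\nabla^2f=-f\big(K_1\,ds^2+K_2\,r^2g_{S^{n-1}}\big).
\]
Hence \eqref{static} holds with $Q=(n-1)(K_1-K_2)\,ds^2=-\frac{n-1}2rk'\,ds^2\ge0$.
\end{proof}

Our second family shows that the decay rate in Theorem \ref{thm-rigid} and Corollary \ref{cor-rigid} cannot be lowered.

\begin{thm}\label{thm-example}
Let $n\ge4$ and $0<\tau<n-3$. There are complete data $(\R^n,g,\rho,\gamma)$, asymptotically flat of order $\tau$, that satisfy \eqref{dec}, have $R>0$ everywhere, and admit an unbounded static potential.
\end{thm}

\begin{proof}
We use coordinates $(y,z)\in\R^m\times\R$, so that $0<\tau<m-2$. For $a\ge1$ put
\[
r=(a+|y|^2)^{1/2},\qquad w=r^{-\tau},\qquad\xi=y\int_0^1t^{m-1}w(a,ty)\,dt .
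\]
The matrix $\p_y\xi$ is symmetric and has trace $w$. For a constant $N>m$, let $k=2wI-2N\p_y\xi$. With Euclidean operations in $y$,
\begin{equation}\label{k}
\tr k=-2(N-m)w,\qquad\dv k-d\tr k=-2(m-1)\,dw .
\end{equation}
A dot will denote $\p_a$. From $a+t^2|y|^2\ge\max\{a,t^2r^2\}$ and $\tau+2<m$, we see that $F=w$ and $F=k$ satisfy
\begin{equation}\label{bounds}
|\p_y^jF|+r^2|\p_y^j\dot F|+ar^2|\p_y^j\ddot F|\le C_jr^{-\tau-j}\qquad(j\ge0).
\end{equation}
For small $\ep,\lambda>0$, set $a=1+\frac12\lambda z^2$ and
\[
h=\exp(\ep k),\qquad B=e^{-\frac{m-2}2\ep w},\qquad g=B^2dz^2+h_{\alpha\beta}\,dy^\alpha dy^\beta,\qquad f=zB .
\]
Here $\exp$ is the matrix exponential. By \eqref{bounds}, $g$ is complete and has the decay required in \eqref{af}.

The slices $\{z=\text{const}\}$ have unit normal $\nu=B^{-1}\p_z$, and
\[
\II=\frac{\lambda z}{2B}\,\dot h,\qquad\nu f=1+\lambda z^2\frac{\dot B}B,\qquad\frac Hf=-\ep\lambda(N-m)\frac{\dot w}{B^2} .
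\]
Let $D$ be the connection of a slice, and let $X$ be tangent to it. Then
\begin{align*}
\nabla^2f(X,X)&=zD^2B(X,X)+(\nu f)\,\II(X,X),\\
\nabla^2f(X,\nu)&=X(\nu f)-z\,\II(X,DB),\\
\nabla^2f(\nu,\nu)&=\nu(\nu f)+z|DB|^2/B .
\end{align*}
Each expression is divisible by $z$. So \eqref{static} defines a smooth tensor $Q=\gamma+\rho g$, and $f$ is an unbounded static potential. It remains to show that $\rho>0$ and $0\le Q\le2\rho g$. In what follows, the constants in $O(\cdot)$ may depend on $N$, but not on $\ep$ or $\lambda$.

The slices move with velocity $f\nu=z\p_z=\lambda z^2\p_a$. The identity in \eqref{mono}, which does not use the NEC, gives
\begin{equation}\label{Qnn}
Q(\nu,\nu)=\ep\lambda^2z^2r^{-\tau-4}\Big[\tfrac14\tau(\tau+2)(N-m)+O(\ep)\Big].
\end{equation}
The Codazzi equation $\Ric(\nu,\cdot)=\dv_h\II-dH$ and \eqref{k} give
\begin{equation}\label{QnX}
Q(\nu,X)=\ep\lambda z\Big[-\tfrac m2X\dot w+O(\ep r^{-\tau-3})|X|\Big].
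\end{equation}
In $Q(X,X)$ and $R$, the terms that involve derivatives in $a$ are $O(\ep\lambda r^{-\tau-2})$, by \eqref{bounds} and $\lambda z^2\le2a$. The other terms are, respectively,
\[
\Big[\Ric_h-2\frac{D^2B}B+\Big(\frac{\Delta_hB}B+\frac{|DB|^2}{B^2}\Big)h\Big](X,X)\qquad\text{and}\qquad R_h-2\frac{\Delta_hB}B .
\]
The term $\p_y\xi$ in $k$ is an infinitesimal diffeomorphism, so it does not affect $\Ric_h$ to first order in $\ep$. Thus
\[
\Ric_h=-\ep\big[(\Delta_yw)I+(m-2)\p_y^2w\big]+O(\ep^2r^{-\tau-2}).
\]
With $P=-\frac m2\Delta_yw$, we obtain
\begin{equation}\label{QXX}
Q(X,X)=\ep\big[P+O((\ep+\lambda)r^{-\tau-2})\big]|X|^2,\qquad\rho=\ep\big[P+O((\ep+\lambda)r^{-\tau-2})\big].
\end{equation}

Now $P\ge c_0r^{-\tau-2}$ with $c_0=\frac m2\tau(m-2-\tau)>0$, and $\frac m2|\p_y\dot w|\le c_1r^{-\tau-3}$ with $c_1$ independent of $N$. Fix $N$ so large that
\[
\tfrac14\tau(\tau+2)(N-m)\,c_0>c_1^2 .
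\]
For small $\ep$ and $\lambda$, \eqref{Qnn}--\eqref{QXX} then give $\rho>0$ and $Q(\nu,X)^2\le Q(\nu,\nu)Q(X,X)$. Hence $Q\ge0$. Since $\lambda|z|\le\sqrt{2\lambda}\,r$, the components \eqref{Qnn} and \eqref{QnX} are $O(\ep\sqrt\lambda\,r^{-\tau-2})$. So $Q\le2\rho g$ for small $\ep$ and $\lambda$. This proves \eqref{dec}, and with \eqref{QXX} it also gives the decay of $\gamma$.
\end{proof}

\begin{remark}
For $n\ge5$, Theorem \ref{thm-example} includes rates $\tau>(n-2)/2$, although the scalar curvature of these examples is not integrable. The borderline rate $\tau=n-3$, $n\ge4$, is not decided by our results.
\end{remark}

\end{document}
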